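# Wu's positivity criteria for ample vector bundles, by a single twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-R. Wu proved that curvature bounds on tautological line bundles force $E^*\otimes\det E$, or $E$ itself, to be Kobayashi positive or Griffiths positive. We prove all four of his criteria at once. The required metric is the metric in the hypothesis, multiplied by an explicit metric on $\det E$. The curvature estimate follows from the binomial theorem. The argument gives a quantitative bound and weakens the hypotheses of the two Griffiths criteria. A separate section proves Wu's additional remark that the Finsler metric can be chosen convex.

## 1. Introduction

Let $V$ be a holomorphic vector bundle over a complex manifold $X$, and let $\mathbb P(V)$ be its bundle of lines. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We identify real $(1,1)$-forms with Hermitian forms so that $dd^cf$ corresponds to the Levi form of $f$. A Hermitian metric $H$ on a line bundle has curvature $c(H)=-dd^c\log H$.

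A *Finsler metric* on $V$ is a function $G$, smooth and positive off the zero section, with $G(\lambda v)=|\lambda|^2G(v)$ for $\lambda\in\mathbb C$. It is equivalent to a Hermitian metric on $\mathcal O_{\mathbb P(V)}(1)$, whose curvature is
$$\omega_G=dd^c\log G .$$
The metric $G$ is *strongly pseudoconvex* if $\omega_G$ is positive on the fibres. Its *Kobayashi curvature* then assigns to each nonzero $v\in V_x$ a Hermitian form $\theta_G(v)$ on $T_xX$ (see §2). Inequalities involving $\theta_G$ are meant for all $v\neq0$. The bundle $V$ is *Kobayashi positive* if it has such a metric with $\theta_G>0$. It is *Griffiths positive* if this metric can be chosen Hermitian.

**Theorem 1** (Wu [W2, Theorems 1–4]). *Let $E$ be a holomorphic vector bundle of rank $r\ge2$ over a compact complex manifold $X$. Let $\Omega$ be a Hermitian metric on $X$, and let $1\le M<r$. Suppose that $E^*$ has a Finsler metric $F$ with $\omega_F>0$ and $-\theta_F\ge\Omega$. Let*
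$$V=E^*\qquad\text{or}\qquad V=E\otimes\det E^*,$$
*so that $V\otimes\det E$ is $E^*\otimes\det E$ or $E$, respectively. Let $G$ be a strongly pseudoconvex Finsler metric on $V$.*

*(a) If $-\theta_G\le M\Omega$, then $V\otimes\det E$ is Kobayashi positive.*

*(b) If $G$ is Hermitian and $-(r+1)\theta_G+c(\det G)\le M\Omega$, then $V\otimes\det E$ is Griffiths positive.*

Wu's $h$ and $g$ are the metrics on $\mathcal O(1)$ corresponding to $F$ and $G$. His main theorem is (a) with $V=E^*$.

### Previous work

The only proof of Theorem 1 that I know in the literature is Wu's. For (a), it constructs $L^2$-metrics on the symmetric powers $S^kV^*$ and estimates their curvature for large $k$. It bounds the curvature of $\det E$ using Berndtsson's direct image inequality [B]. It then takes a $k$-th root, perturbs it, and applies the Sommese–Demailly duality theorem for convex Finsler metrics [S, Dem]. Part (b) needs a second direct image computation.

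The sequel [W3] proves that $E^*\otimes\det E$ is Kobayashi positive under a different hypothesis, namely that $E$ is Kobayashi positive.

Ampleness alone does not suffice for any of these conclusions. Du and Xie [DX] found an ample rank-two bundle that is not Griffiths positive. Liu and Wan [LW] found ample rank-two bundles that are not Kobayashi positive. In rank two, $E^*\otimes\det E\simeq E$.

### What is new

We show that the given metric $G$ already works after a twist.

**Theorem 2.** *Let $E$ be a holomorphic vector bundle of rank $r$ over any complex manifold $X$, and let $\Omega$ be a smooth real $(1,1)$-form on $X$. Suppose that $E^*$ has a strongly pseudoconvex Finsler metric $F$ with $-\theta_F\ge\Omega$. Then $\det E$ has a Hermitian metric $H$ with the following property. For every strongly pseudoconvex Finsler metric $G$ on any holomorphic vector bundle $V$ over $X$, the metric*
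$$(G\otimes H)(v\otimes\ell)=G(v)H(\ell)$$
*on $V\otimes\det E$ is strongly pseudoconvex, and*
$$\theta_{G\otimes H}\ \ge\ \theta_G+r\Omega .$$

This gives curvature at least $(r-M)\Omega$ in all four cases of Theorem 1. It also shows that, for Hermitian $G$, the weaker hypothesis of (a) already gives the conclusion of (b).

Both theorems are proved completely in §3. The proof uses no symmetric powers, direct image curvature formulas, asymptotics or Finsler duality.

The idea of exploiting a lower bound of about $r\Omega$ on $\det E$ is Wu's. The metric $H$ is also known: it is the metric of the Deligne pairing [Del]. The fibre integral and transgression used below appear for Finsler metrics in Feng–Liu–Wan [FLW, §2]; see [Di] for the Hermitian case. We prove what we need about them directly. The contribution here is the reduction of all four criteria to this one computation.

Wu remarks that his metric in (a) is convex, although this is not part of his theorem statements. Section 4 gives an elementary proof of that refinement. It is not needed for Theorems 1 and 2.

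## 2. The Kobayashi curvature

This section recalls standard material [K; FLW, §1]. In base coordinates $z_\alpha$ and linear fibre coordinates $v_i$, Kobayashi's curvature is
$$\theta_G(v)(\eta)=-\frac1G\sum_{\alpha,\beta}\Big(G_{\alpha\bar\beta}-\sum_{i,j}G_{\alpha\bar j}G^{\bar ji}G_{i\bar\beta}\Big)\eta_\alpha\bar\eta_\beta ,$$
where $(G^{\bar ji})$ is the inverse of $(G_{i\bar j})$. We use it in the equivalent form
$$-\theta_G(v)(\eta)=\min\big\{\omega_G(\tilde\eta):\ \tilde\eta\in T_{[v]}\mathbb P(V)\text{ is a lift of }\eta\big\}.\tag{1}$$

To check (1), let $\mathcal L$ be the Levi form of $G$ at $v$, and let $\mathbf e$ be the radial vector there. Euler's identity gives $\mathcal L(a,\mathbf e)=\partial G(a)$ and $\mathcal L(\mathbf e,\mathbf e)=G$. Each tangent vector of $\mathbb P(V)$ at $[v]$ has a unique representative $a$ with $\partial G(a)=0$, and $\omega_G$ takes the value $\mathcal L(a,a)/G$ on it. In particular, strong pseudoconvexity means $(G_{i\bar j})>0$.

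By completing the square, the minimum of $\mathcal L(a,a)/G$ over all $a=(\eta,w)$ is $-\theta_G(v)(\eta)$. It is attained at the *horizontal lift* $a=(\eta,A\eta)$, the one $\mathcal L$-orthogonal to the fibre. This lift is orthogonal to $\mathbf e$, so it satisfies $\partial G(a)=0$, and (1) follows.

If $G$ is Hermitian, then $\theta_G(v)(\eta)=\langle R_\eta v,v\rangle_G/G(v)$, where $R_\eta$ is the Chern curvature in the direction $\eta$. This is a self-adjoint endomorphism with trace $c(\det G)(\eta)$.

## 3. The proof

### Proof of Theorem 2

Let $q:\mathbb P(E^*)\to X$ be the projection, and put $\omega=\omega_F$. Write $q_*$ for integration over the fibres $\mathbb P^{r-1}$. It commutes with $dd^c$, and $q_*\omega^{r-1}=1$ because $\mathcal O(1)$ has degree one.

**Step 1: $q_*\omega^r\ge r\Omega$.** By (1), the hypothesis says that $\omega-q^*\Omega\ge0$. The $r$-th power of this form restricts to a nonnegative top-degree form over every holomorphic disc in $X$. Its fibre integral is therefore semipositive, and
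$$0\ \le\ q_*\big((\omega-q^*\Omega)^r\big)\ =\ q_*\omega^r-r\Omega .$$
The other terms of the binomial expansion vanish, since $q_*\omega^j=0$ for $j<r-1$.

**Step 2: $q_*\omega^r$ is the curvature of a metric $H$ on $\det E$.** Choose any Hermitian metric $K$ on $E^*$, and let $H_0$ be the induced metric on $\det E$. At a point $x$, take a holomorphic frame with $K_{i\bar j}(x)=\delta_{ij}$ and $dK_{i\bar j}(x)=0$. Let $\zeta$ be the fibre coordinates. Along the fibre over $x$,
$$\omega_K=\omega_{FS}+\sum_{i,j}\frac{\zeta_i\bar\zeta_j}{|\zeta|^2}\,dd^cK_{i\bar j},\qquad \omega_{FS}=dd^c\log|\zeta|^2 .$$
By unitary symmetry, $\int\zeta_i\bar\zeta_j|\zeta|^{-2}\,\omega_{FS}^{r-1}=\delta_{ij}/r$. Hence, at $x$,
$$q_*\omega_K^r=\sum_i dd^cK_{i\bar i}=dd^c\log\det(K_{i\bar j})=c(H_0).$$

Now $u=\log(F/K)$ is a smooth function on $\mathbb P(E^*)$, and $dd^cu=\omega-\omega_K$. Define
$$H=e^{-\psi}H_0,\qquad \psi=q_*\Big(u\sum_{j=0}^{r-1}\omega^j\wedge\omega_K^{r-1-j}\Big).$$
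The sum telescopes, so $dd^c\psi=q_*(\omega^r-\omega_K^r)$. Thus $c(H)=c(H_0)+dd^c\psi=q_*\omega^r$.

**Step 3: twist.** Identify $\mathbb P(V\otimes\det E)$ with $\mathbb P(V)$, and let $\pi$ be its projection to $X$. Taking logarithms in the definition of $G\otimes H$ gives
$$\omega_{G\otimes H}=\omega_G-\pi^*c(H).$$
The restriction to each fibre is unchanged, so $G\otimes H$ is strongly pseudoconvex. By (1) and Steps 1 and 2,
$$\theta_{G\otimes H}=\theta_G+c(H)\ \ge\ \theta_G+r\Omega.\qquad\blacksquare$$

### Proof of Theorem 1

(a) Theorem 2 gives $\theta_{G\otimes H}\ge(r-M)\Omega>0$.

(b) Fix $\eta$, and let $\lambda_1\le\dots\le\lambda_r$ be the eigenvalues of $R_\eta$. At an eigenvector for $\lambda_1$, the hypothesis gives
$$M\Omega(\eta)\ \ge\ -(r+1)\lambda_1+\sum_{i=1}^r\lambda_i\ \ge\ -\lambda_1 .$$
Since $\theta_G(v)(\eta)\ge\lambda_1$ for all $v\ne0$, the hypothesis of (a) holds. Hence $\theta_{G\otimes H}\ge(r-M)\Omega>0$. The metric $G\otimes H$ is Hermitian, so it is Griffiths positive. $\blacksquare$

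**Remark.** The hypothesis of (a) is strictly weaker than that of (b). Let $L$ be a Hermitian line bundle with curvature $\gamma>0$. Take $E=L^2\oplus L^3$ and $\Omega=2\gamma$, and let $F=G$ be the direct sum metric on $V=E^*$. Then (a) holds with $M=3/2$. Condition (b) would require $9\gamma-5\gamma\le2M\gamma$, that is, $M\ge2=r$.

## 4. Supplement: convexity

If $G$ is convex on the fibres, then so is $G\otimes H$. For general $G$, apply the following proposition to $W=V\otimes\det E$.

**Proposition 3.** *A Kobayashi positive bundle $W$ over a compact complex manifold has a Finsler metric $G'$ with $\theta_{G'}>0$ whose real Hessian along the fibres is positive definite off the zero section. In particular, $G'$ is strongly pseudoconvex and $\sqrt{G'}$ is a norm on each fibre.*

This result is due to Wu [W1, Corollary 2], who used direct images. A related route, through regularization of continuous dual norms, is found in [W3, §2.3] and [LW]. We use a finite sum of powers of Hermitian forms, in the spirit of Richberg's gluing [R]. The last step is a direct proof of the half of Sommese–Demailly duality that we need.

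*Proof.* Let $G$ be a strongly pseudoconvex metric on $W$ with $\theta_G>0$. Let
$$S=\Big\{\xi\in W^*:\ \max_{G(v)=1}|\xi(v)|=1\Big\},$$
where $v$ ranges over the fibre on which $\xi$ acts. This set is compact and meets every ray in $W^*$.

**Step 1: local Hermitian forms on $W^*$.** Cover $X$ by finitely many compact sets, each contained in a coordinate chart over which $W$ is trivial. Given $v\in W_x$ with $G(v)=1$, choose one of these sets containing $x$, and translate its coordinates $z$ so that $x=0$.

Let $A$ be the matrix of the horizontal lift at $v$ from §2. Taylor's formula gives
$$\log G(z,v+Az)=2\operatorname{Re}p(z)-\theta_G(v)(z)+O(|z|^3),$$
where $p$ is a holomorphic polynomial with $p(0)=0$. The matrix $A$ depends continuously on $(x,v)$ in each chart. By compactness, the remainder is uniform in $(x,v)$, and $\theta_G$ is uniformly positive. So there are $\kappa,\rho>0$, independent of $(x,v)$, such that the holomorphic section $s(z)=e^{-p(z)}(v+Az)$ satisfies
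$$s(0)=v,\qquad G(s(z))\le e^{-2\kappa|z|^2}\quad\text{for }|z|\le2\rho .$$

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $|z|\le\rho$ and supported in $|z|<2\rho$. Define
$$f(z,\xi)=\chi(z)\,e^{\kappa|z|^2}\big(|\xi(s(z))|^2+\varepsilon|\xi|^2\big),$$
where $\varepsilon>0$ and $|\xi|$ is the Euclidean norm in the trivialization. Extended by zero, $f$ is a smooth function on $W^*$ and a semipositive Hermitian form on each fibre.

Over $|z|<\rho$, the function $f$ is positive definite on the fibres. It is also strictly plurisubharmonic there for $\xi\neq0$, because $e^{\kappa|z|^2}|\xi(s)|^2$ is plurisubharmonic and $e^{\kappa|z|^2}|\xi|^2$ is strictly so.

Put $b=e^{-\kappa\rho^2/2}<1$. On $S$ we have $|\xi(s)|^2\le G(s)$. At points of $S$ not lying over $|z|<\rho$, it follows that $f\le b^2+O(\varepsilon)$, which is at most $b$ for small $\varepsilon$. Fix such an $\varepsilon$. Then:

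> $(*)$ At every point of $S$ where $f>b$, the function $f$ is strictly plurisubharmonic, and it is positive definite on the fibre through that point.

For each $\xi\in S$ there is a $v$ with $G(v)=|\xi(v)|=1$, and the corresponding $f$ has $f(\xi)>1$. By compactness, finitely many of these functions $f_1,\dots,f_N$ satisfy $\max_jf_j>1$ on $S$.

**Step 2: a sum of powers.** For an integer $k\ge2$, put $Q=\sum_jf_j^k$. Fix a Hermitian metric $\sigma$ on the manifold $W^*$. By $(*)$ and compactness, there are $\delta,C>0$ such that, for every $j$,
$$dd^cf_j\ge\delta\sigma\ \text{ on }S\cap\{f_j\ge1\},\qquad dd^cf_j\ge-C\sigma\ \text{ on }S .$$
At a point of $S$, some $f_j$ exceeds $1$, and only the terms with $f_j\le b$ can contribute negatively. Therefore
$$dd^cQ\ \ge\ k\sum_jf_j^{k-1}dd^cf_j\ \ge\ k\,(\delta-NCb^{k-1})\,\sigma .$$
Fix $k$ so large that the right side is positive. By homogeneity, $Q$ is strictly plurisubharmonic off the zero section.

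The real Hessian of $Q$ along the fibres is at least $k\sum_jf_j^{k-1}\operatorname{Hess}f_j$. By $(*)$ and homogeneity, it too is positive definite off the zero section.

**Step 3: the Legendre transform.** For $v\in W_x$, define
$$\Lambda(v)=\max_{\xi\in W^*_x}\big(2\operatorname{Re}\xi(v)-Q(\xi)\big).$$
On each fibre $Q$ is strictly convex and superlinear. The maximum is therefore attained at a unique $\xi$, characterized by $v_i=\partial Q/\partial\xi_i$. By the inverse function theorem, $\Lambda$ is smooth off the zero section. It is positive there. Its real fibre Hessian is the inverse of that of $Q$ with respect to the pairing $2\operatorname{Re}\xi(v)$, so it is positive definite.

We have $\Lambda(\lambda v)=|\lambda|^{2k/(2k-1)}\Lambda(v)$. Hence $G'=\Lambda^{2-1/k}$ is a Finsler metric. Its real fibre Hessian is positive definite because $2-1/k\ge1$.

It remains to prove $\theta_{G'}>0$. Fix $v_0\ne0$ over $z=0$, and let $\xi_0$ be the corresponding maximizer. Choose a holomorphic section $\xi(z)=\xi_0+Bz$ of $W^*$ such that
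$$v(z)=\frac{\partial Q}{\partial\xi}\big(z,\xi(z)\big)$$
satisfies $\bar\partial v(0)=0$. This amounts to the linear system $Q_{i\bar\alpha}+\sum_jQ_{i\bar j}\overline{B_{j\alpha}}=0$, which is solvable because $(Q_{i\bar j})>0$. The first-order Taylor polynomial $t(z)$ of $v(z)$ is then holomorphic, and $t(0)=v_0$.

The function
$$D(z,w)=\Lambda(z,w)+Q(z,\xi(z))-2\operatorname{Re}\xi(z)(w)$$
is smooth near $(0,v_0)$. It is nonnegative and vanishes at $w=v(z)$. Consequently
$$D(z,t(z))=O(|t(z)-v(z)|^2)=O(|z|^4).$$
Since $\xi(z)(t(z))$ is holomorphic, applying $dd^c$ at $z=0$ gives
$$dd^c\,\Lambda(z,t(z))=-dd^c\,Q(z,\xi(z))<0 .$$
Every positive smooth function $\varphi$ satisfies $dd^c\log\varphi\le dd^c\varphi/\varphi$. Thus $dd^c\log G'(z,t(z))<0$ at $0$. The section $[t]$ of $\mathbb P(W)$ therefore lifts every $\eta\ne0$ to a vector on which $\omega_{G'}$ is negative. By (1), $\theta_{G'}(v_0)>0$. $\blacksquare$
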